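\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Hc{\mathcal H}
\newcommand\Fc{\mathcal F}
\newcommand\Lc{\mathcal L}
\newcommand\Zb{\mathbb Z}
\newcommand\Rb{\mathbb R}
\newcommand\Cb{\mathbb C}
\newcommand\Tb{\mathbb T}
\newcommand\hZ{\tfrac12\mathbb Z}
\newcommand\Bos{\mathrm{Bos}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Topological defects for the free boson\\ at arbitrary radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two compactified free bosons can be joined by defect lines across which only the stress tensor is continuous. We determine the operators of all elementary unitary defects of this kind, for every pair of radii. Completeness is derived from the cluster condition, and every operator on the list is shown to cluster and to be reflection positive. When the radii are irrational and lie in one quadratic number field, the list contains new two-parameter families which preserve only one of the two $\mathrm u(1)$ currents. We also decide which defects have finite quantum dimension. For rational radii our argument proves, without assuming unitarity, that the list of Fuchs, Gaberdiel, Runkel and Schweigert is complete.
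\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the lines along which two compactified free bosons can be glued so that both Virasoro symmetries survive. Let $\Bos(R)$ denote the free boson of radius $R$, measured in units of the self-dual radius. A defect between $\Bos(R_1)$ and $\Bos(R_2)$ is \emph{topological} if
\begin{equation}
T^{(1)}=T^{(2)}\qquad\text{and}\qquad \bar T^{(1)}=\bar T^{(2)}
\end{equation}
on the defect line. Such lines describe the symmetries and dualities of a theory, invertible or not \cite{PZ,FFRS,CLSWY}. One would therefore like to know all of them. This is hard already at $c=1$, where no theory is rational with respect to the Virasoro algebra.

Fuchs, Gaberdiel, Runkel and Schweigert \cite{FGRS} found the defects that preserve both $\mathrm u(1)$ currents up to sign; see also \cite{BB}. For rational $R_1$ and $R_2$ they constructed a further six-parameter family. They proved completeness at the self-dual radius and argued for it at the other rational radii. The defects that break the currents at irrational radii were left open, with the expectation that these have a continuous spectrum.

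Since then many lines of $c=1$ theories have been constructed \cite{TW,ChLin}, among them current-preserving defects between incommensurate radii \cite{ACGHP,AGG}. The closest recent work is that of Choi, Lam and Rayhaun \cite{CLR}. They propose a remote detectability criterion, motivated by results on chiral theories \cite{BDG,GaRa}, and use it to argue that $\mathrm{SO}(4)$ exhausts the unitary lines of $\Bos(1)$. By continuous gauging they then obtain the lines of the \emph{non-compact} boson, and they indicate that their method extends to other $c=1$ theories.

Here we solve the classification problem for defect operators between compact bosons of \emph{arbitrary} radii. We assume neither a detectability criterion nor a gap in the spectrum of defect fields. The results are as follows.
\begin{itemize}
\item The elementary unitary defect operators are labelled by double cosets in a compact group. The group and its two subgroups are read off from the charge lattices. Both completeness and existence are proved.
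\item If $R_1$ and $R_2$ are irrational and generate the same quadratic field, there are families of defects which break one current, preserve the other, and transmit infinitely many charged sectors. This happens even when the two charge lattices meet only in the origin. To our knowledge these families are new.
\item The defects of finite quantum dimension are exactly those constructed in \cite{FGRS} with a discrete spectrum. All others have a gapless spectrum. Given the standard properties of orbifolds, it follows that no unitary $c=1$ theory with discrete spectrum and a unique vacuum has a Fibonacci or Haagerup line.
\end{itemize}

Part of the method is borrowed from the study of boundary conditions. The cluster condition goes back to \cite{CaLe}, see also \cite{RS}. Its reading as a commutative classifying algebra for defects is developed for rational theories in \cite{FSS,BKLR}. For conformal boundary states at $c=1$, its solution by representation matrices is due to \cite{GRW}, and its solution by Legendre polynomials to \cite{Friedan,Janik}; see also \cite{GR}. Three further steps are needed here. A selection rule reduces the problem to an auxiliary lattice theory. An extension argument establishes reflection positivity. Finally, a decay estimate establishes clustering for the fields that the defect does not transmit.

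Section~\ref{sec:def} states the conditions on a defect operator, and section~\ref{sec:bos} collects what we need about the free boson. The results are presented in section~\ref{sec:res}. Completeness is proved in section~\ref{sec:compl} and consistency in section~\ref{sec:cons}. The decay estimate and the application to orbifolds are in the appendices.

\section{Topological defect lines}\label{sec:def}

Let $\Hc_1$ and $\Hc_2$ be the spaces of bulk states of the two theories. We write $\Omega$ for the vacuum and $a(z)$ for the field of a state $a$. Inner products are antilinear in the first argument.

A defect on the unit circle, with the first theory inside, defines a linear map $D:\Hc_1\to\Hc_2$. If $A$ is a product of fields inside the circle and $B$ a product of fields outside, their correlator is
\begin{equation}\label{corr}
\langle BA\rangle_D=\ip{B^\dagger\Omega}{D\,A\,\Omega}.
\end{equation}
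The right side is a sum over intermediate states, ordered by conformal weight. It converges whenever $D$ is bounded. For general $D$, convergence of the correlators that occur is part of the conditions below.

The first condition says that the defect is topological, and fixes a normalisation.
\begin{itemize}
\item[\textbf{(V)}] $D$ commutes with all $L_n$ and $\bar L_n$, and $D\Omega=\Omega$.
\end{itemize}
The operator $\hat D$ of \cite{FGRS} is $D$ multiplied by the quantum dimension. Our normalisation still makes sense when that dimension is infinite.

The second condition says that the defect is elementary. For $-1<t<1$ let $\gamma_t(z)=(z+t)/(1+tz)$, and let
\begin{equation}\label{at}
a_t=\big((1-t^2)^{L_0+\bar L_0}\,e^{-t(L_1+\bar L_1)}a\big)(t)
\end{equation}
be the image of $a(0)$ under this M\"obius map. Then $\ip{b_tv}{D\,a_tu}$ is a four-point function with two insertions on each side of the defect. As $t\to1$, the fields $a$ and $b^\dagger$ approach one point of the defect and can be expanded in defect fields. A defect field of dimension $\Delta$ contributes at order $(1-t)^\Delta$. For an elementary defect only the identity field survives, which is the cluster condition:
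\begin{itemize}
\item[\textbf{(C)}] For all $a,u\in\Hc_1$ and $b,v\in\Hc_2$,
\begin{equation}\label{C}
\lim_{t\to1}\ip{b_tv}{D\,a_tu}=\ip b{Da}\,\ip v{Du}.
\end{equation}
\end{itemize}
No rate of convergence is required. In particular, (C) covers the defects of question Q3 in \cite{FGRS}, which have a unique defect field of weight zero and a gap above it.

The third condition is unitarity in the channel where time runs along the defect. Let $\Theta$ be the antiunitary Osterwalder--Schrader reflection in the imaginary axis. It sends $a(z)$ to $(\Theta a)(-\bar z)$.
\begin{itemize}
\item[\textbf{(R)}] $\langle\Theta(\Phi)\,\Phi\rangle_D\ge0$ for every finite sum $\Phi=\sum_iB_iA_i$ of products of fields inserted in the half plane $\mathrm{Re}\,z>0$.
\end{itemize}
We call $D$ an \emph{elementary unitary defect operator} if it satisfies (V), (C) and (R).

\section{The compactified free boson}\label{sec:bos}

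\subsection{Lattice theories}

We normalise the current by $[J_m,J_n]=\frac m2\delta_{m+n,0}$. The Fock space $\Fc_p$ has $J_0=p$ and lowest weight $p^2$. It is irreducible under the Virasoro algebra unless $p\in\hZ$. In that case we call $p$ \emph{degenerate}, and \cite{KR}
\begin{equation}\label{Fock}
\Fc_p=\bigoplus_{j=|p|,\,|p|+1,\dots}\Lc_j ,
\end{equation}
where $\Lc_j$ is the irreducible Virasoro module of weight $j^2$. The sum of all degenerate Fock spaces carries the currents $J^1,J^2,J^3=J$ of $\widehat{\mathrm{su}}(2)_1$. Here $J^\pm=J^1\pm iJ^2$ are the vertex operators of charge $\pm1$. The multiplicity space of $\Lc_j$ in this sum is the spin-$j$ representation of $\mathrm{SU}(2)$.

A discrete subgroup $\Gamma\subset\Rb^2$ is an \emph{even lattice} if $p^2-\bar p^2\in\Zb$ for all $(p,\bar p)\in\Gamma$. It defines a local, reflection positive theory on the sphere (see \cite{Mo,AMT}), with state space
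\begin{equation}
\Hc_\Gamma=\bigoplus_{(p,\bar p)\in\Gamma}\Fc_p\otimes\bar\Fc_{\bar p}.
\end{equation}
We do not require modular invariance. The fields are products of left- and right-moving vertex operators and a cocycle sign, and $\Theta$ reverses charges.

The cocycle is unique up to rescaling the sectors by phases. Hence, if $K$ is a sublattice of two even lattices, the two copies of $\Hc_K$ can be identified by a unitary map which respects operator products and $\Theta$. The identification is unique up to a character of $K$.

The theory $\Bos(R)$ belongs to the lattice
\begin{equation}\label{Lambda}
\Lambda(R)=\big\{\tfrac12\,(m/R+wR,\;m/R-wR)\ \big|\ m,w\in\Zb\big\}.
\end{equation}
We abbreviate $\Lambda_i=\Lambda(R_i)$. For signs $\epsilon,\bar\epsilon$, the substitution $(J,\bar J)\to(\epsilon J,\bar\epsilon\bar J)$ extends to an isomorphism
\begin{equation}\label{Tdual}
\Bos(R)\cong\Bos(R^{\epsilon\bar\epsilon}).
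\end{equation}

We use two consequences of Wick's theorem. First, a product of left-moving exponentials of charges $p_i$ creates from the vacuum the coherent state
\begin{equation}\label{coh}
\prod_{i<j}(z_i-z_j)^{2p_ip_j}\,
\exp\Big(\sum_{n>0}\frac2n\sum_ip_iz_i^n\,J_{-n}\Big)\Big|\sum_ip_i\Big\rangle .
\end{equation}
Without the prefactor, this vector is analytic in norm for all $|z_i|<1$. Descendant fields only add polynomials in creation operators.

Second, the trivial defect clusters:
\begin{equation}\label{triv}
\lim_{t\to1}\ip{b_tv}{a_tu}=\ip ba\,\ip vu .
\end{equation}
This holds in every $\Hc_\Gamma$, and also for each chirality separately. Indeed, if $a$ and $b$ have charges $p$ and $p'$, their exponentials contribute $(1-t^2)^{(p-p')^2}$, and all other factors are bounded. If $p=p'$, the contractions of the pair $a,b$ with $u$ and $v$ drop out in the limit, because the pair is neutral and each of its oscillators carries a positive power of $1-t^2$.

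\subsection{Degenerate sectors}\label{sec:deg}

The left charge in \eqref{Lambda} equals $s/2$ precisely if
\begin{equation}
wR^2-sR+m=0 .
\end{equation}
Let $\Sigma(R)$ be the group of right charges of those vectors in $\Lambda(R)$ whose left charge is degenerate. Solving the equation in integers $w,s,m$ gives three cases.

\medskip\noindent\textbf{Case 1:} $R=E/F$ with $E,F$ coprime. Then $E$ divides $m$ and $F$ divides $w$. The solutions are the charges $\frac12(kF+lE,\,kF-lE)$ with $k,l\in\Zb$. They form a sublattice of index $EF$ in $\Lambda(1)$, and $\Sigma(R)=\hZ$.

\medskip\noindent\textbf{Case 2:} $R$ is a quadratic irrational. The solutions are the multiples of one primitive triple $(w,s,m)$. Its right charge is $\pm\frac12\sqrt\delta$, where $\delta=s^2-4mw$ is not a square. Thus $\Sigma(R)=\frac12\sqrt\delta\,\Zb$. This case includes irrational $R$ with rational $R^2$, for which $s=0$.

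\medskip\noindent\textbf{Case 3:} For all other $R$, only the zero vector has degenerate left charge, and $\Sigma(R)=0$.

\medskip
The same statements hold with left and right exchanged. Note that a non-zero vector with both charges degenerate exists only in case 1.

\section{Topological defects at arbitrary radii}\label{sec:res}

We now describe the defect operators and state the results. The proofs follow in sections~\ref{sec:compl} and~\ref{sec:cons}.

\subsection{The defect operators}\label{sec:ops}

We say that $D$ has left type $\epsilon=\pm$ if $DJ_n=\epsilon J_nD$ for all $n$. Otherwise the left current is \emph{broken}, and the left type is $*$. The right type is defined in the same way with $\bar J_n$.

Composition with \eqref{Tdual} preserves (V), (C) and (R). It removes all minus signs from the type, at the cost of possibly replacing $R_2$ by $1/R_2$. The type $(+,*)$ is the mirror image of $(*,+)$. It is therefore enough to treat three types. Put $\Sigma=\Sigma(R_1)\cap\Sigma(R_2)$, and assign to each type sublattices $K_i\subset\Lambda_i$ and an even lattice $\Gamma$ containing both:
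\begin{equation}\label{data}
\begin{array}{c|c|c}
\text{type}&K_i&\Gamma\\ \hline
(+,+)&\Lambda_1\cap\Lambda_2&\Lambda_1\cap\Lambda_2\\
(*,+)&\Lambda_i\cap(\hZ\times\Sigma)&K_i+\Zb\,(1,0)\\
(*,*)&\Lambda_i\cap(\hZ\times\hZ)&\Lambda(1)
\end{array}
\end{equation}
In the second row, $\Gamma$ consists of all $(p,\bar p)\in\hZ\times\Sigma$ with $p^2-\bar p^2\in\Zb$. This is because two elements of $\hZ$ differ by an integer exactly when their squares do. So $\Gamma$ is even and does not depend on $i$.

The torus $\Tb=\mathrm{Hom}(\Gamma,\mathrm U(1))$ acts on $\Hc_\Gamma$ by phases. For each broken chirality, $\Gamma$ contains the root $(1,0)$ or $(0,1)$, so the zero modes of $\widehat{\mathrm{su}}(2)_1$ generate an action of $\mathrm{SU}(2)$. Let $G$ be the group generated by $\Tb$ and these copies of $\mathrm{SU}(2)$. It is a compact connected group of unitary automorphisms of $\Hc_\Gamma$, with maximal torus $\Tb$. We denote its complexification by $G_\Cb$.

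Let $H_i\subset\Tb$ be the group of characters that are trivial on $K_i$. Its fixed subspace in $\Hc_\Gamma$ is $\Hc_{K_i}$. Let $\Pi_i:\Hc_i\to\Hc_\Gamma$ be the orthogonal projection onto $\Hc_{K_i}$, followed by the embedding into $\Hc_\Gamma$. We define
\begin{equation}\label{Dg}
D_g=\Pi_2^\dagger\,g\,\Pi_1\qquad\text{for } g\in G_\Cb .
\end{equation}
For rational radii and $\Gamma=\Lambda(1)$ this is the construction of \cite{FGRS}.

Every $g\in G$ has an Euler decomposition
\begin{equation}\label{Euler}
g\in\Tb\;e^{-i\theta J^2_0}\,e^{-i\bar\theta\bar J^2_0}\;\Tb ,\qquad 0\le\theta,\bar\theta\le\pi ,
\end{equation}
where the angle of a preserved chirality is zero. We call $g$ \emph{admissible} if the angle of each broken chirality lies strictly between $0$ and $\pi$.

\begin{theorem}\label{thm:main}
Let $R_1,R_2>0$ be arbitrary, and fix one of the types in \eqref{data}.
\begin{itemize}
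\item[(a)] Every operator of this type that satisfies (V) and (C) equals $D_g$ for some $g\in G_\Cb$. If it also satisfies (R), then $g$ can be chosen to be an admissible element of $G$.
\item[(b)] For every admissible $g\in G$, the operator $D_g$ has this type and satisfies (V), (C) and (R). Two admissible elements give the same operator if and only if they have the same class in $H_2\backslash G/H_1$.
\end{itemize}
\end{theorem}

\subsection{The moduli space}

Write $J$ also for the state $J_{-1}\Omega$, and set
\begin{equation}\label{x}
x=2\ip J{DJ},\qquad \bar x=2\ip{\bar J}{D\bar J}.
\end{equation}
For $D_g$ these numbers are $\cos\theta$ and $\cos\bar\theta$. The elementary unitary defects are thus fibred over the square $[-1,1]^2$, as are the lines of the non-compact boson in \cite{CLR}. Over the interior both currents are broken, over an open edge one is broken, and over a corner both are preserved up to sign.

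For admissible $g$, the intersection $\Tb\cap g^{-1}\Tb g$ is the centre $Z$ of $G$, since a rotation that fixes two different axes is trivial. By \eqref{Euler}, each fibre is then the quotient of $\Tb\times\Tb$ by $H_2\times H_1$ and an antidiagonal copy of $Z$. The groups $Z\cap H_i$ are finite, so the fibre is a torus of dimension
\begin{equation}
\mathrm{rk}\,K_1+\mathrm{rk}\,K_2-\dim Z .
\end{equation}
In the three rows of \eqref{data}, $\dim Z$ equals $\mathrm{rk}\,\Gamma$, $\mathrm{rk}\,\Sigma$ and $0$. Section~\ref{sec:deg} then gives the dimensions of the fibres:
\begin{center}
\begin{tabular}{l|ccc}
radii&interior&edge&corner\\ \hline
both rational&4&3&2\\
exactly one rational&2&1&0\\
both irrational, in the same quadratic field&0&1&2 or 0\\
both irrational, otherwise&0&0&2 or 0
\end{tabular}
\end{center}
The corner $(\epsilon,\bar\epsilon)$ carries a two-torus if $R_2^{\epsilon\bar\epsilon}/R_1$ is rational, and a single point if not.

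Whenever the fibre is a point, $D$ vanishes outside the vacuum sector $\Fc_0\otimes\bar\Fc_0$. On $\Lc_j\otimes\bar\Lc_{\bar\jmath}$ it acts by the product $P_j(x)P_{\bar\jmath}(\bar x)$ of Legendre polynomials. This is the doubled form of the boundary states of \cite{Friedan,Janik}.

\subsection{Defects at quadratic irrational radii}

Let $R_1$ and $R_2$ be irrational elements of one quadratic field. Then $\Sigma=\kappa\Zb$ with $\kappa\neq0$. For type $(*,+)$ we have $K_i=\Zb\,(k_i,\kappa)$ with $k_i\in\hZ$.

Let $|j,k\rangle$ be the unit Virasoro primary of $\Lc_j\subset\Fc_k$, with a suitable phase. The defects of this type are labelled by $0<\theta<\pi$ and an angle $\varphi$. They act by
\begin{equation}\label{new}
D\big(|j,nk_1\rangle\otimes\bar u\big)
=e^{in\varphi}\,d^{\,j}_{nk_2,\,nk_1}(\theta)\;|j,nk_2\rangle\otimes\bar u
\qquad(n\in\Zb,\ \bar u\in\bar\Fc_{n\kappa}),
\end{equation}
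and vanish on all other sectors. Here $d^{\,j}$ is the Wigner matrix, and the right side is zero for $j<|nk_2|$.

For example, let $R_1=R_2$ be the golden ratio. Then $k_i=\frac12$ and $\kappa=-\frac12\sqrt5$. The defect multiplies the vertex operator of charge $(k_i,\kappa)$, which has weights $(\frac14,\frac54)$, by $e^{i\varphi}\cos\frac\theta2$.

As a second example take $R_1=\sqrt2$ and $R_2=1+\sqrt2$. The charge lattices meet only in the origin, also after T-duality. Nevertheless $(0,-\sqrt2)\in\Lambda_1$ and $(1,-\sqrt2)\in\Lambda_2$. The defect sends the primary $|1,0\rangle\otimes|{-}\sqrt2\rangle$ of the first theory to the vertex operator of charge $(1,-\sqrt2)$ in the second, with an amplitude of modulus $\sin\theta/\sqrt2$.

\subsection{Defects of finite quantum dimension}

Let $\chi_\lambda(\tau)=q^{p^2}\bar q^{\,\bar p^2}/|\eta(\tau)|^2$ be the character of the sector $\lambda=(p,\bar p)$, where $q=e^{2\pi i\tau}$. We shall see that every elementary unitary defect operator has a torus amplitude of the form
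\begin{equation}\label{torus}
Z_D(\tau)=\mathrm{tr}_{\Hc_1}\big(D^\dagger D\,q^{L_0-\frac1{24}}\bar q^{\bar L_0-\frac1{24}}\big)
=\int_{\Rb^2}\chi_\nu(-1/\tau)\,d\mu(\nu)
\end{equation}
with a positive measure $\mu$, the density of defect fields. The \emph{quantum dimension} is the factor by which $D$ must be multiplied for the identity field to be counted once:
\begin{equation}
\dim D=\mu(\{0\})^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:fin}
An elementary unitary defect operator has finite quantum dimension in exactly two cases (fractions are in lowest terms):
\begin{itemize}
\item[(i)] It has type $(\epsilon,\bar\epsilon)$ and $R_2^{\epsilon\bar\epsilon}/R_1=M/N$. Then $(\dim D)^2=MN$.
\item[(ii)] It breaks a current and both radii are rational, $R_i=E_i/F_i$. Then $(\dim D)^2=E_1F_1E_2F_2$.
\end{itemize}
In these cases $(\dim D)^2\mu$ has discrete support and integer weights. In all other cases the origin lies in the support of $\mu$ without being an atom, so the spectrum has no gap.
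\end{theorem}

In particular, if $R^2$ is irrational, the only elementary unitary lines of $\Bos(R)$ with finite quantum dimension are the invertible lines in $\mathrm U(1)^2\rtimes\Zb_2$. This explains why no others were found at generic radius in \cite{TW}.

Eberhardt and Levine \cite{EL} have shown that every unitary $c=1$ theory with discrete spectrum and a unique vacuum is an orbifold $\Bos(R)/Q$. Here either $Q$ is trivial or the reflection group $\Zb_2$, or else $R=1$ and $Q$ is $A_4$, $S_4$ or $A_5$. Theorem~\ref{thm:fin} therefore controls all these theories.

\begin{corollary}\label{cor:orb}
Assume the standard fusion properties of unitary defects of finite quantum dimension listed in appendix~\ref{app:orb}. Then every elementary such defect $X$ from $\Bos(R_1)/Q_1$ to $\Bos(R_2)/Q_2$ is a summand in the fusion of a defect of theorem~\ref{thm:fin} with the two orbifold interfaces. Such an $X$ exists if and only if $R_1/R_2$ or $R_1R_2$ is rational, and $(\dim X)^2$ is always rational.
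\end{corollary}

This excludes the Fibonacci and Haagerup lines, whose dimensions are $\frac12(1+\sqrt5)$ and $\frac12(3+\sqrt{13})$.

\subsection{Completeness and scope}

Suppose that both radii are rational and that a current is broken. Then $\Gamma=\Lambda(1)$, $K_i=\Lambda_i\cap\Lambda(1)$ and $G_\Cb\subset(\mathrm{SL}(2,\Cb)\times\mathrm{SL}(2,\Cb))/\{\pm1\}$. The latter group also implements the signs in \eqref{Tdual}. Up to normalisation, \eqref{Dg} is therefore one of the operators $\hat D(g,h)_{R_2,R_1}$ of \cite{FGRS}. If no current is broken, it is one of their current-preserving operators. Theorem~\ref{thm:main}(a) thus proves that the list proposed there as the answer to Q3 omits nothing, complex parameters included.

Three limitations should be kept in mind. Like \cite{FGRS}, we classify defect operators, and do not ask whether different defects can share an operator. For $g\in G_\Cb$ outside $G$ we do not determine when (C) holds. Finally, for defects of infinite quantum dimension, consistency means (V), (C), (R) and positivity of \eqref{torus}. We do not construct networks of such lines or their correlators at higher genus.

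\section{Completeness of the list}\label{sec:compl}

In this section we prove theorem~\ref{thm:main}(a). Throughout, $D$ satisfies (V) and (C).

\subsection{Asymptotics of conformal blocks}

Let $\Gamma$ and $G$ be as in section~\ref{sec:ops}. By the \emph{preserved algebra} we mean the Virasoro algebra in each broken chirality and the current algebra in each preserved one. By \eqref{Fock},
\begin{equation}\label{SW}
\Hc_\Gamma=\bigoplus_\pi V_\pi\otimes M_\pi .
\end{equation}
Here $\pi=(p,\bar p)$ runs over the elements of $\Gamma$ whose entries in the broken chiralities are non-negative. The space $V_\pi$ is the irreducible representation of $G$ with highest weight $\pi$. The left factor of $M_\pi$ is $\Lc_p$ if the left current is broken and $\Fc_p$ if not, and likewise on the right. The $M_\pi$ are pairwise inequivalent irreducible modules of the preserved algebra. We identify $V_\pi$ with the lowest energy subspace of its summand.

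Tensor products of representations of $G$ are multiplicity free. Let $C_\nu:V_\pi\otimes V_\sigma\to V_\nu$ be the Clebsch--Gordan maps, normalised so that the $C_\nu^\dagger C_\nu$ are orthogonal projections with sum $1$. Since $G$ acts by automorphisms, Schur's lemma gives
\begin{equation}\label{blocks}
a_tu=\sum_\nu C_\nu(a\otimes u)\otimes y_\nu(t)\qquad(a\in V_\pi,\ u\in V_\sigma).
\end{equation}
The sum is finite. The vectors $y_\nu(t)$ lie in the completion of $M_\nu$ and do not depend on $a$ or $u$.

Now \eqref{triv} says that $\sum_\nu\|y_\nu(t)\|^2\,C_\nu^\dagger C_\nu\to1$. Hence $\|y_\nu(t)\|\to1$ for every $\nu$ in the tensor product. For any operator $X=\bigoplus_\nu X_\nu\otimes1$ we conclude that
\begin{equation}\label{limit}
\lim_{t\to1}\ip{b_tv}{X\,a_tu}
=\sum_\nu\ip{C_\nu(b\otimes v)}{X_\nu C_\nu(a\otimes u)}
\end{equation}
for $a,b\in V_\pi$ and $u,v\in V_\sigma$.

\subsection{A selection rule}\label{sec:sel}

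We claim: \emph{if $D$ has a non-zero matrix element between two sectors whose left charges are not both degenerate, then its left type is $+$ or $-$.}

Let $s_\epsilon:\Fc_p\to\Fc_{\epsilon p}$ be the unitary map which matches the highest weight vectors and obeys $s_\epsilon J_n=\epsilon J_ns_\epsilon$. It intertwines the Virasoro algebra. Given a sector of $\Hc_1$ and one of $\Hc_2$, take the matrix element of $D$ between fixed right-moving vectors. The result is a Virasoro intertwiner $\Fc_p\to\Fc_{p'}$, which we call a \emph{left block} of $D$. We must show that all left blocks are multiples of $s_\epsilon$, with one common sign. There are three steps.

\medskip\noindent\emph{Step 1: non-degenerate blocks.}
Consider a non-zero left block in which $p$ or $p'$ is non-degenerate. By \eqref{Fock} and Schur's lemma, $p'=\epsilon p$ for a unique sign $\epsilon$, and the block is a multiple of $s_\epsilon$. Choose $u,v$ in the two sectors with $\ip v{Du}\ne0$. By \eqref{triv},
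\begin{equation}
\ip{J_tv}{D\,J_tu}=\epsilon\,\ip{J_tv}{J_t\,Du}\longrightarrow\tfrac\epsilon2\,\ip v{Du}.
\end{equation}
Comparison with (C) shows that the number $x$ in \eqref{x} equals $\epsilon$. The sign is therefore the same for all such blocks.

\medskip\noindent\emph{Step 2: charges of degenerate blocks.}
Suppose that $\ip b{Da}\ne0$, where $a$ and $b$ lie in sectors with degenerate left charges $k$ and $k'$. With $u,v$ as in step 1, the right side of \eqref{C} is non-zero. So $D$ has a non-zero left block $\Fc_{p+k}\to\Fc_{\epsilon p+k'}$. The charge $p+k$ is non-degenerate, so step 1 gives $\epsilon p+k'=\epsilon(p+k)$. Thus $k'=\epsilon k$.

\medskip\noindent\emph{Step 3: form of degenerate blocks.}
A left block $\Fc_k\to\Fc_{\epsilon k}$ has the form $s_\epsilon\sum_jd_je_j$, where $e_j$ is the projection onto $\Lc_j$ and $d_j\in\Cb$. Let $u_j$ be the unit primary of $\Lc_j\subset\Fc_k$. We apply \eqref{blocks} and \eqref{limit} in the self-dual theory. They show that $e_lJ_tu_j=0$ for $|l-j|>1$, and that
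\begin{equation}
\lim_{t\to1}\|e_lJ_tu_j\|^2=\tfrac12\,c_{jl},\qquad c_{jl}=|\langle1,0;j,k\,|\,l,k\rangle|^2 .
\end{equation}
These squared Clebsch--Gordan coefficients satisfy
\begin{equation}
\sum_{l\ge|k|}c_{jl}=1,\qquad c_{j,j+1}=\frac{(j+1)^2-k^2}{(j+1)(2j+1)}>0 .
\end{equation}
Now use (C) with $a=b=J$, and with $u$ and $v$ having left factors $u_j$ and $s_\epsilon u_j$. Since $x=\epsilon$, the result is
\begin{equation}
\sum_lc_{jl}\,d_l=d_j .
\end{equation}
For $j=|k|$ only $l=j$ and $l=j+1$ occur, so $d_{|k|+1}=d_{|k|}$. By induction all $d_j$ are equal. The block is a multiple of $s_\epsilon$, which proves the claim.

\subsection{The classifying algebra}\label{sec:alg}

Let $D$ have one of the types in \eqref{data}. In a preserved chirality, $D$ connects only equal charges. In a broken chirality, it connects only degenerate charges, by section~\ref{sec:sel} and its mirror image. These conditions force the two sectors to lie in $K_1$ and $K_2$. Therefore
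\begin{equation}
D=\Pi_2^\dagger X\,\Pi_1\qquad\text{with}\qquad X=\Pi_2D\,\Pi_1^\dagger .
\end{equation}
The operator $X$ on $\Hc_\Gamma$ commutes with the preserved algebra. By \eqref{SW} it has the form $\bigoplus_\pi X_\pi\otimes1$.

Let $\mathcal O$ be the algebra of regular functions on $G_\Cb$. Let $\mathcal A\subset\mathcal O$ be the subalgebra of functions invariant under $H_2$ on the left and $H_1$ on the right. By the Peter--Weyl theorem, $\mathcal A$ is the direct sum over $\pi$ of the spaces $\overline{V_\pi^{H_2}}\otimes V_\pi^{H_1}$, realised by the matrix elements
\begin{equation}
f_{b,a}(g)=\ip b{ga},\qquad a\in V_\pi^{H_1},\quad b\in V_\pi^{H_2}.
\end{equation}
So $D$ is equivalent to the linear functional $\psi$ on $\mathcal A$ given by $\psi(f_{b,a})=\ip b{X_\pi a}$. The operator $D_g$ corresponds to evaluation at $g$.

Matrix elements multiply according to
\begin{equation}
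f_{b,a}\,f_{v,u}=\sum_\nu f_{C_\nu(b\otimes v),\,C_\nu(a\otimes u)} .
\end{equation}
By \eqref{limit}, the left side of \eqref{C} is $\psi(f_{b,a}f_{v,u})$. The right side is $\psi(f_{b,a})\psi(f_{v,u})$. Also $\psi(1)=1$ by (V). Thus $\psi$ is an algebra homomorphism.

The ideal of $\mathcal O$ generated by $\ker\psi$ is proper. For if $1=\sum_kf_kr_k$ with $f_k\in\ker\psi$ and $r_k\in\mathcal O$, averaging over $H_2\times H_1$ would give $1\in\ker\psi$. By the Nullstellensatz the ideal vanishes at some $g\in G_\Cb$. Then $\psi$ is evaluation at $g$, and $D=D_g$.

\subsection{Unitary defects}

Assume now that $D$ also satisfies (R). Let $a\in\Hc_1$ and $b\in\Hc_2$ be unit Virasoro primaries with the same weights, of total dimension $\Delta$. Apply (R) to linear combinations of $a(r)$ and $b(1/r)$, where $0<r<1$. The resulting $2\times2$ matrix has diagonal entries $(2r)^{-2\Delta}$ and $(2/r)^{-2\Delta}$. By (V), its off-diagonal entries have modulus $|\ip b{Da}|\,(r+1/r)^{-2\Delta}$. Letting $r\to1$ gives $|\ip b{Da}|\le1$. Since $D$ is a Virasoro intertwiner, $\|D\|\le1$.

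Write $f\in\mathcal A$ as $f(g)=\sum_\pi\mathrm{tr}_{V_\pi}(f_\pi g)$, so that $\psi(f)=\sum_\pi\mathrm{tr}(f_\pi X_\pi)$. The bound $\|X_\pi\|\le1$, the Cauchy--Schwarz inequality and Schur orthogonality give
\begin{equation}
|\psi(f)|\le\sum_\pi\sqrt{\dim V_\pi}\;\|f_\pi\|_{\mathrm{HS}}
\le\Big(\sum_{\pi:\,f_\pi\ne0}(\dim V_\pi)^2\Big)^{1/2}\|f\|_{L^2(G)} .
\end{equation}
If $f$ is replaced by $f^n$, the bracket grows only polynomially in $n$. Taking $n$th roots yields $|\psi(f)|\le\sup_G|f|$.

Hence $\psi$ extends to a character of the uniform closure of $\mathcal A$. This closure is the algebra of continuous functions on the compact space $H_2\backslash G/H_1$. So $\psi$ is evaluation at a unique double coset, and $D=D_g$ with $g\in G$.

If the Euler angle of a broken chirality were $0$ or $\pi$, then $D_g$ would intertwine that current up to sign, contrary to its type. So $g$ is admissible. This proves part (a) of theorem~\ref{thm:main}, as well as the last sentence of part (b).

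\section{Consistency of the defects}\label{sec:cons}

Let $g\in G$ be admissible. The operator $D_g$ is a contraction and satisfies (V). It has the required type, because $|\cos\theta|<1$ for the angle $\theta$ of each broken chirality. It remains to verify (R) and (C), and to compute the torus amplitude.

\subsection{Reflection positivity}

Condition (R) makes sense for any bounded operator between two lattice theories. It is preserved under taking adjoints. Indeed, complex conjugation of \eqref{corr} reflects all insertions in the unit circle, and this reflection commutes with $\Theta$.

The operator $\Hc_{K_1}\to\Hc_{K_2}$ obtained by compressing $g$ satisfies (R). Its correlators are those of the theory $\Hc_\Gamma$ without defect, with $g$ applied to the inner fields, and $g$ commutes with $\Theta$. We obtain (R) for $D_g$ by applying the following statement twice, the second time to the adjoint.

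\medskip\noindent\emph{Let $K\subset\Lambda$ and $\Lambda'$ be even lattices, and let $\Pi:\Hc_\Lambda\to\Hc_K$ be the orthogonal projection. If a bounded operator $X:\Hc_K\to\Hc_{\Lambda'}$ satisfies (R), then so does $X\Pi$.}

\medskip
To prove this, take finitely many products $\Phi_i=B_iA_i$, where each $A_i$ consists of fields of definite charge. We must show that the matrix
\begin{equation}
k_{ij}=\langle\Theta(\Phi_i)\,\Phi_j\rangle_{X\Pi}
\end{equation}
is positive semidefinite. An entry vanishes unless the total charges of $A_i$ and $A_j$ agree modulo $K$. We may therefore assume that all total charges lie in one class $\lambda+K$.

Suppose first that this class is $K$. By Wick's theorem we may take each $A_i$ to be a normal ordered product, with insertion points $\mathbf z_i$ in the right half disc. These points are now allowed to coincide. Keep the $B_i$ fixed. By \eqref{coh} and the boundedness of $X$, each $k_{ij}(\mathbf z,\mathbf z')$ is real analytic in both sets of points.

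Call a configuration $(\mathbf z_i)$ \emph{good} if the matrix of all real partial derivatives
\begin{equation}
\partial^\alpha_{\mathbf z}\,\partial^\beta_{\mathbf z'}\,k_{ij}(\mathbf z_i,\mathbf z_j),
\end{equation}
with rows $(i,\alpha)$ and columns $(j,\beta)$, is positive semidefinite. The configuration with all points at $\frac12$ is good. There every derivative of $A_i$ is a single local field with charge in $K$, so (R) for $X$ applies.

Every configuration within the range of convergence of the Taylor series about a good one is again good. This is because its matrix is a limit of matrices congruent to finite submatrices of the original one. Any configuration can be joined to the coincident one by a compact path, and along this path the range of convergence is bounded below. So all configurations are good, and in particular $(k_{ij})\ge0$.

Now let the class be $\lambda+K$. Let $\phi$ be the unit vertex operator of charge $-\lambda$, and let $\Delta$ be its dimension. For small $\delta>0$ put
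\begin{equation}
A_i^\delta=(2\delta)^\Delta\,\phi(\delta)\,A_i .
\end{equation}
These products have total charge in $K$, so their matrix is positive semidefinite. As $\delta\to0$, the field $\phi(\delta)$ and its mirror image fuse to the identity. By \eqref{coh}, $\Theta(A_i^\delta)A_j^\delta\,\Omega$ then converges in norm to $\Theta(A_i)A_j\,\Omega$. Hence $(k_{ij})$ is a limit of positive semidefinite matrices, which completes the proof.

\subsection{The cluster condition}

It is enough to check \eqref{C} for states that are products of left- and right-moving vectors of definite charge. Let $a,u,b,v$ have charges $\lambda_a,\lambda_u,\lambda_b,\lambda_v$. Both sides vanish unless
\begin{equation}
\lambda_a+\lambda_u\in K_1\qquad\text{and}\qquad\lambda_b+\lambda_v\in K_2 ,
\end{equation}
so we assume this.

If $\lambda_a\in K_1$ and $\lambda_b\in K_2$, then all four states lie in $\Hc_\Gamma$. Since $g\,a_tu=(ga)_t\,gu$, equation \eqref{C} follows from \eqref{triv}.

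Otherwise the right side of \eqref{C} is zero. Up to a constant phase, the left side is the product of a left-moving and a right-moving factor. Both factors are bounded as $t\to1$, by \eqref{triv} and the Cauchy--Schwarz inequality. Moreover:
\begin{itemize}
\item In a preserved chirality, the factor tends to zero unless $a$ and $b$ have the same charge in that chirality. This is \eqref{triv}.
\item In a broken chirality, the factor tends to zero unless the charges of $a$ and $b$ in that chirality are both degenerate. This is proved in appendix~\ref{app:decay}.
\end{itemize}
If neither factor tended to zero, \eqref{data} would give $\lambda_a\in K_1$ and $\lambda_b\in K_2$, which we have excluded. So the left side tends to zero. This completes the proof of theorem~\ref{thm:main}.

\subsection{The torus amplitude}

We now prove theorem~\ref{thm:fin}. The projection $\Pi_i\Pi_i^\dagger$ is the average over $H_i$. With normalised Haar measures we therefore have
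\begin{equation}\label{avg}
Z_{D_g}(\tau)=\int_{H_1}\!dh_1\int_{H_2}\!dh_2\;
\mathrm{tr}_{\Hc_\Gamma}\big(h_1g^{-1}h_2g\;q^{L_0-\frac1{24}}\bar q^{\bar L_0-\frac1{24}}\big).
\end{equation}
Put $(p,\bar p)\cdot(p',\bar p')=2(pp'-\bar p\bar p')$, and let $\Gamma^*$ be the closed group of all $\nu\in\Rb^2$ with $\nu\cdot\Gamma\subset\Zb$. The element $h_1g^{-1}h_2g$ is conjugate in $G$ to a character $\lambda\mapsto e^{2\pi i\,\nu_0\cdot\lambda}$. By Poisson resummation the trace is
\begin{equation}
\sum_{\lambda\in\Gamma}e^{2\pi i\,\nu_0\cdot\lambda}\chi_\lambda(\tau)
=\int_{\Gamma^*}\chi_{\nu_0+\nu}(-1/\tau)\,d\nu ,
\end{equation}
where $d\nu$ is a Haar measure on $\Gamma^*$. If $\Gamma$ has index $n$ in some $\Lambda(R)$, this measure gives weight $1/n$ to each point. Averaging over $h_1$ and $h_2$ proves \eqref{torus} with $\mu\ge0$. For $h_1,h_2$ near the identity, $\nu_0$ can be taken near zero. So the origin always lies in the support of $\mu$.

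Let $Z_{R}$ be the partition function of $\Bos(R)$. By \eqref{torus} and modular invariance,
\begin{equation}
\mu(\{0\})=\lim_{\beta\to0}Z_{D_g}(i\beta)/Z_{R_1}(i\beta).
\end{equation}
Since $D_g$ is a contraction from $\Hc_{K_1}$ to $\Hc_{K_2}$, we have $Z_{D_g}(i\beta)\le\sum_{\lambda\in K_j}\chi_\lambda(i\beta)$ for $j=1,2$. The theta series of a lattice of rank $r$ grows like $\beta^{-r/2}$. Hence $\mu(\{0\})=0$ unless both $K_1$ and $K_2$ have rank two. We examine this remaining case.

For type $(+,+)$, rank two means that $R_2/R_1=M/N$ is rational. The groups $H_i$ are trivial, and $\Gamma$ has index $MN$ in $\Lambda_1$. So $MN\mu$ is the counting measure of $\Gamma^*$. This gives (i).

Suppose instead that a current is broken, say the left one. By section~\ref{sec:deg}, rank two means that both radii are rational. Then $\Gamma=\Lambda(1)$ and $|H_i|=E_iF_i$. By \eqref{avg}, $|H_1||H_2|\,\mu$ is a sum of counting measures of cosets of $\Gamma$, one for each pair $(h_1,h_2)$. A coset contains the origin precisely if $h_1g^{-1}h_2g=1$.

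In that case $h_1$ lies in $\Tb\cap g^{-1}\Tb g=Z$, so it is trivial on the root $(1,0)$. It is also trivial on $K_1$, and $K_1+\Zb(1,0)=\Gamma$. Thus $h_1=h_2=1$, and $\mu(\{0\})=1/(E_1F_1E_2F_2)$. This gives (ii) and completes the proof.

\appendix

\section{Decay of non-degenerate charges}\label{app:decay}

In this appendix all fields are left-moving. Let
\begin{equation}
a\in\Fc_p,\qquad u\in\Fc_{k-p},\qquad b\in\Fc_{p'},\qquad v\in\Fc_{k'-p'}
\end{equation}
be unit vectors, with $k,k'\in\hZ$. Let $g\in\mathrm{SU}(2)$ have Euler angle $0<\theta<\pi$. We show that
\begin{equation}\label{decay}
\lim_{t\to1}\ip{b_tv}{g\,a_tu}=0\qquad\text{unless } p,p'\in\hZ .
\end{equation}
The idea is to find an observable that takes different sharp values on the two vectors.

Choose $s$ with $\gamma_s\circ\gamma_s=\gamma_t$, so that $s\to1$ as $t\to1$. The unitary operator implementing $\gamma_{-s}$ commutes with $g$. Up to a phase, the overlap is therefore $\ip{\eta_s}{g\xi_s}$, where
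\begin{equation}
\xi_s=a_su_{-s}\Omega,\qquad\eta_s=b_sv_{-s}\Omega .
\end{equation}
By \eqref{triv} the norms of these vectors tend to $1$. They are smooth vectors for $L_0$, so products of smeared currents act on them.

Consider the expectation value in $\xi_s$ of a product of currents $J^3,J^\pm$, placed on the unit circle away from $\pm1$. It is a free field correlator. It contains a neutral pair of insertions at $s$ and $1/s$, and another at $-s$ and $-1/s$. As $s\to1$, the contractions of either pair with $J^3$ and with the other pair drop out, as in \eqref{triv}. So do the contractions of their oscillators with $J^\pm$. What remains is the vacuum expectation value of the currents, multiplied by $f_s(z)^{\pm1}$ for each $J^\pm(z)$, where
\begin{equation}
f_s(z)=\Big(\frac{z-s}{1-sz}\Big)^{2p}\Big(\frac{z+s}{1+sz}\Big)^{2(k-p)} .
\end{equation}
This function is single valued on the circle because $2k\in\Zb$.

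Continue both factors from $z=1$. The second factor tends to $1$. The first tends to $e^{2\pi ip}$ on the open upper semicircle and to $e^{-2\pi ip}$ on the open lower one. All these limits hold with all derivatives, uniformly on compact subsets of the two arcs. They therefore persist after smearing the currents with test functions supported in the arcs.

For a rotation $\mathsf r\in\mathrm{SO}(3)$, let $\omega_{\mathsf r}$ denote the vacuum expectation value taken after rotating all currents on the upper arc by $\mathsf r$. The vacuum is invariant under a common rotation of both arcs. We have thus shown that expectation values in $\xi_s$ tend to $\omega_{\mathsf r(p)}$, where $\mathsf r(p)$ is the rotation by $4\pi p$ about the third axis. The same invariance shows that expectation values in $g\xi_s$ and $\eta_s$ tend to $\omega_{\mathsf r}$ and $\omega_{\mathsf r'}$, with
\begin{equation}
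\mathsf r=\mathrm{Ad}_g\,\mathsf r(p)\,\mathrm{Ad}_g^{-1},\qquad\mathsf r'=\mathsf r(p').
\end{equation}
These are rotations about different axes, since $0<\theta<\pi$. If $p$ or $p'$ is non-degenerate, they are not both trivial, and hence $\mathsf r\ne\mathsf r'$.

Choose real test functions $f_+$ and $f_-$, supported in the upper and lower arc, such that $\ip\Omega{J^\alpha(f_+)J^\beta(f_-)\Omega}=\delta_{\alpha\beta}$. The operators $J^\alpha(f_+)J^\beta(f_-)$ are symmetric, because their two factors commute. Their values in $\omega_{\mathsf r}$ are the matrix entries of $\mathsf r$. So one of them, say $O$, satisfies
\begin{equation}
c=\omega_{\mathsf r}(O)\ \ne\ c'=\omega_{\mathsf r'}(O).
\end{equation}

Let $U$ implement $\gamma_{1/2}$, which preserves both arcs. Put $O_l=U^lOU^{-l}$ and $S_n=\frac1n\sum_{l=1}^nO_l$. Then $\omega_{\mathsf r}(O_l)=c$ for all $l$. In the vacuum representation, $U^l$ tends weakly to the projection onto $\Omega$ as $|l|\to\infty$, as one sees from \eqref{at}. It follows that $\omega_{\mathsf r}(O_lO_{l'})\to c^2$ as $|l-l'|\to\infty$. The same holds for $\mathsf r'$ and $c'$. Therefore
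\begin{equation}\label{var}
\omega_{\mathsf r}\big((S_n-c)^2\big)\to0,\qquad
\omega_{\mathsf r'}\big((S_n-c')^2\big)\to0\qquad(n\to\infty).
\end{equation}

Since $S_n$ is symmetric,
\begin{equation}
(c-c')\,\ip{\eta_s}{g\xi_s}=\ip{(S_n-c')\eta_s}{g\xi_s}-\ip{\eta_s}{(S_n-c)g\xi_s}.
\end{equation}
Letting $s\to1$ at fixed $n$ gives
\begin{equation}
|c-c'|\,\limsup_{s\to1}|\ip{\eta_s}{g\xi_s}|
\le\omega_{\mathsf r'}\big((S_n-c')^2\big)^{1/2}+\omega_{\mathsf r}\big((S_n-c)^2\big)^{1/2}.
\end{equation}
By \eqref{var} the right side tends to zero as $n\to\infty$. This proves \eqref{decay}.

\section{Defects between orbifolds}\label{app:orb}

Here we derive corollary~\ref{cor:orb}. We use the following standard properties of unitary topological defects of finite quantum dimension \cite{FFRS,BT,CLSWY}. They are assumed only in this appendix.
\begin{itemize}
\item Such defects are closed under fusion and orientation reversal, and they obey Frobenius reciprocity.
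\item Each is a finite sum of elementary ones, whose normalised operators satisfy (V), (C) and (R).
\item The quantum dimension is additive under sums and multiplicative under fusion.
\item An orbifold by a finite group $Q$ is joined to the original theory by an interface $I$ with $\bar I*I=\bigoplus_{h\in Q}h$ and $\dim I=\dim\bar I=|Q|^{1/2}$.
\end{itemize}
The argument is the usual one for bimodules in a group orbifold, compare \cite{Os}.

Let $X$ be an elementary defect from $\Bos(R_1)/Q_1$ to $\Bos(R_2)/Q_2$. Then $Y=\bar I_2*X*I_1$ is a defect of finite quantum dimension from $\Bos(R_1)$ to $\Bos(R_2)$. Let $D$ be one of its elementary summands. By theorem~\ref{thm:fin}, either $R_1/R_2$ or $R_1R_2$ is rational, and $(\dim D)^2$ is an integer.

By Frobenius reciprocity, $X$ is a summand of $I_2*D*\bar I_1$. It follows that $Y$ is a summand of
\begin{equation}
\bar I_2*I_2*D*\bar I_1*I_1=\bigoplus_{h_1\in Q_1,\,h_2\in Q_2}h_2*D*h_1 .
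\end{equation}
Every term on the right is elementary and has dimension $\dim D$. Hence
\begin{equation}
\sqrt{|Q_1||Q_2|}\;\dim X=\dim Y\in\Zb\,\dim D ,
\end{equation}
so $(\dim X)^2$ is rational. Conversely, if $R_1/R_2$ or $R_1R_2$ is rational, theorem~\ref{thm:fin}(i) provides a defect $D$, and any elementary summand of $I_2*D*\bar I_1$ joins the two orbifolds.

\end{document}
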